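\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\kk{{\bar{k}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}

\begin{document}
\title[Irreducible principal polarizations]{Irreducible principal polarizations on products of abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide exactly when the product of a geometrically simple abelian surface and an elliptic curve over a finite field is isogenous to a variety with an irreducible principal polarization, and hence, up to a quadratic twist, to a Jacobian. There is no restriction on the $p$-ranks. This completes a theorem of S.~Rybakov, and corrects it over fields of square order, where a $p$-adic obstruction appears. We also treat factors of arbitrary dimension whose Weil polynomials are irreducible and have discriminants independent modulo squares. Over a field of non-square order, Serre's resultant obstruction turns out to be the only one, for any number of factors. For two factors over a field of square order $q\neq p^2$ we list all further obstructions.
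\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k=\FF_q$ is a finite field with $q=p^a$ elements. An abelian variety $A$ over $k$ has a Weil polynomial $f_A$ and a real Weil polynomial $h_A$, related by $f_A(t)=t^{\dim A}h_A(t+q/t)$. A principal polarization is \emph{irreducible} if the polarized variety is not a product of two polarized varieties of positive dimension over $k$. The canonical polarization of a Jacobian has this property.

J.-P.~Serre observed that if $h_A=h_1h_2$ with non-constant factors such that $\Res(h_1,h_2)=\pm1$, then no variety isogenous to $A$ has an irreducible principal polarization \cite[Theorem 2.4.1]{Ser}. When the resultant is larger, one tries to glue polarizations on the two factors along their kernels, as in \cite{KL}. Howe, Nart and Ritzenthaler \cite{HNR} carried this out for two elliptic curves. Howe and Lauter \cite[Theorem 3.1]{HL} found a second obstruction for products of an ordinary variety and supersingular curves with integral Frobenius. See \cite{How22} for a survey.

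Rybakov \cite[Theorem 1.1]{Ry} considered a geometrically simple surface $A$ and an elliptic curve $B$ with irreducible Weil polynomial $t^2-bt+q$. His theorem asserts that gluing is possible if $h_A(b)$ has a prime divisor $\ell$ subject to three conditions: the discriminant of $\End^\circ(B)$ is not $-\ell$; a double root $t_1$ of $f_B$ modulo $\ell$ satisfies $\ell^2\mid f_B(t_1)$; and $A$ is ordinary if $\ell$ belongs to a certain set of exceptional primes. Our first result is a necessary and sufficient condition, valid for every elliptic curve.

\begin{thm}\label{main}
Let $A$ be a geometrically simple abelian surface with real Weil polynomial $h$, and let $B$ be an elliptic curve with Weil polynomial $t^2-bt+q$. Define a positive integer $m$ by
\[m=\begin{cases}|h(b)|/\sqrt q&\text{if $q$ is a square and neither $A$ nor $B$ is ordinary},\\ |h(b)|&\text{otherwise.}\end{cases}\]
The isogeny class of $A\times B$ contains a variety with an irreducible principal polarization if and only if one of the following holds:
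\begin{enumerate}
\item $b^2\neq4q$ and $m>1$;
\item $b^2=4q$ and $pm$ is not squarefree.
\end{enumerate}
\end{thm}

Thus the three conditions are not needed. On the other hand, the factor $\sqrt q$ is missing from \cite{Ry}: Example~\ref{ex1} satisfies the hypotheses of \cite[Theorem 1.1]{Ry} with $\ell=p$, but not its conclusion.

By results of Oort and Ueno \cite{OU} and Serre \cite[Appendix]{KL1}, an abelian threefold over $k$ with a geometrically irreducible principal polarization is a Jacobian or the quadratic twist of a Jacobian. This gives the following application.

\begin{thm}\label{jac}
In the notation of Theorem~\ref{main}, $A\times B$ or its quadratic twist is isogenous to the Jacobian of a smooth curve of genus $3$ if and only if $(1)$ or $(2)$ holds.
\end{thm}

We now turn to factors of arbitrary dimension. Let $r_A$ be the dimension of $A$ minus its $p$-rank, and put
\[D_A=h_A(2\sqrt q)\,h_A(-2\sqrt q)\in\ZZ.\]
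Up to a square factor, this is the discriminant of $f_A$. We call $A_1,\dots,A_n$ \emph{independent} if their Weil polynomials are irreducible and $\prod_{i\in I}D_{A_i}$ is not a square for any nonempty $I$. We write $h_i$ and $r_i$ for $h_{A_i}$ and $r_{A_i}$. The next theorem is a converse to Serre's criterion.

\begin{thm}\label{many}
Let $A_1,\dots,A_n$ be independent. If $q$ is a square, assume that at most one $A_i$ is not ordinary, or that no $r_i$ is equal to $1$ or $2$. Then $A_1\times\dots\times A_n$ is isogenous to a variety with an irreducible principal polarization if and only if
\[\Res\Bigl(\prod_{i\in I}h_i,\ \prod_{i\notin I}h_i\Bigr)\neq\pm1\]
for every nonempty proper subset $I\subset\{1,\dots,n\}$.
\end{thm}

Let $q$ be a square. We say that $A$ has \emph{half-integral slopes} if its Newton slopes belong to $\{0,\frac12,1\}$. In this case let $\rho_A\in\FF_p[t]$ be the reduction of $\prod(t-\beta_j/\sqrt q)$, where $\beta_j$ runs over the $r_A$ roots of $h_A$ in $\overline\QQ_p$ that are not units. A monic irreducible quadratic polynomial over $\FF_p$ with a root $y$ is called \emph{inert} if $t^2-yt+1$ is irreducible over $\FF_{p^2}$. We say that a pair $A_1,A_2$ is \emph{obstructed} if
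\begin{itemize}
\item both varieties are non-ordinary and have half-integral slopes;
\item $|\Res(h_1,h_2)|=q^{r_1r_2/2}$;
\item $\rho_{A_1}\rho_{A_2}$ has the form $LL'$, $LP$ or $LL'P$, where $L\neq L'$ are monic linear polynomials and $P$ is inert.
\end{itemize}
In particular, $r_1+r_2\leq4$ for such a pair.

\begin{thm}\label{two}
Let $q$ be a square, and let $A_1,A_2$ be independent. If $q=p^2$, exclude the case where $\pm\Res(h_1,h_2)$ is a power of $p$, both varieties have half-integral slopes, and $\min(r_1,r_2)=1<\max(r_1,r_2)$. Then $A_1\times A_2$ is isogenous to a variety with an irreducible principal polarization if and only if $\Res(h_1,h_2)\neq\pm1$ and the pair is not obstructed.
\end{thm}

The hypothesis on discriminants cannot be dropped, as Example~\ref{ex2} shows. We do not classify the exceptions for dependent discriminants, and we leave open the case excluded from Theorem~\ref{two}. Neither restriction affects Theorem~\ref{main}.

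The proofs use self-dual lattices in Tate and Dieudonn\'e modules. In Section~\ref{S2} we show that local gluings can be chosen freely when the discriminants are independent. The reciprocity law involved underlies Howe's obstruction to principal polarizations \cite{How95,How96}, and the way we remove the obstruction extends the choice of an auxiliary prime in \cite[Section 4]{HNR}. Section~\ref{S3} treats the prime $p$. It combines Kneser's construction of neighboring lattices with superspecial lattices and equations of degree $p+1$, which are familiar from the study of supersingular loci \cite{LO}. Its height $2$ case corresponds to the computation of twisted Dieudonn\'e modules in \cite{HNR}. The theorems are deduced in Sections~\ref{S4} and~\ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Endomorphism algebras}
If $f_A$ is irreducible, then $A$ is simple, and $K=\End^\circ(A)$ is a CM-field generated by the Frobenius endomorphism $\pi$ \cite{Ta}. Every Rosati involution is the complex conjugation. Put $\bar\pi=q/\pi$ and $\beta=\pi+\bar\pi$. The real subfield of $K$ is $K^+=\QQ(\beta)$, and
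\[K=K^+\bigl(\sqrt{\beta^2-4q}\bigr),\qquad D_A=N_{K^+/\QQ}(\beta^2-4q).\]
An elliptic curve with reducible Weil polynomial $(t-s)^2$, where $s^2=q$, will be called \emph{real}. Its endomorphism algebra is a quaternion algebra over $\QQ$.

From now on $X=A_1\times\dots\times A_n$, where the $A_i$ are pairwise non-isogenous, and each of them has an irreducible Weil polynomial or is a real elliptic curve. The $h_i$ are then distinct irreducible polynomials. The letter $I$ denotes a nonempty proper subset of $\{1,\dots,n\}$, and $I'$ is its complement. We put $h_I=\prod_{i\in I}h_i$, and let $\eps_I\in\End^\circ(X)$ be the projector onto $\prod_{i\in I}A_i$.

\subsection{Lattices and forms}
For $\ell\neq p$ let $T_\ell(X)$ be the Tate module, and let $V_\ell(X)=T_\ell(X)\otimes\QQ$. A \emph{lattice} in $V_\ell(X)$ is a $\pi$-stable $\ZZ_\ell$-lattice. A \emph{form} is a nondegenerate alternating $\QQ_\ell$-valued pairing $e$ with $e(\pi x,y)=e(x,\bar\pi y)$.

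Let $W$ be the ring of Witt vectors of $k$, with Frobenius automorphism $\sigma$. Let $T_p(X)$ be the covariant Dieudonn\'e module, and let $V_p(X)=T_p(X)\otimes\QQ$. In an isocrystal, a \emph{lattice} is a $W$-lattice stable under $F$ and $V=pF^{-1}$. A \emph{form} is a nondegenerate alternating $W[1/p]$-bilinear pairing with
\[e(Fx,y)=e(x,Vy)^\sigma.\]
It satisfies $e(Fx,Fy)=p\,e(x,y)^\sigma$. The operators $F^a$ and $V^a$ are $\pi$ and $\bar\pi$ in some order. The order is immaterial, and we write $\pi=F^a$.

The dual $M^\vee$ of a lattice $M$ with respect to a form is a lattice. We call $M$ \emph{integral} if $M\subset M^\vee$, and \emph{self-dual} if $M=M^\vee$. We use the following standard facts \cite{Ta,WM,Wa,Mum}.
\begin{itemize}
\item For every $\ell$, including $p$, the algebra $\End^\circ(X)\otimes\QQ_\ell$ consists of all endomorphisms of $V_\ell(X)$ that commute with $\pi$, respectively $F$.
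\item Varieties $J$ with a quasi-isogeny to $X$ correspond to families of lattices $T_\ell(J)\subset V_\ell(X)$ equal to $T_\ell(X)$ for almost all $\ell$.
\item A positive rational multiple of a polarization of $X$ defines a form on each $V_\ell(X)$, once we fix $\ZZ_\ell(1)\cong\ZZ_\ell$ for $\ell\neq p$. It induces a principal polarization on $J$ if and only if all the $T_\ell(J)$ are self-dual.
\end{itemize}

Since $\beta$ is self-adjoint and the $h_i$ are coprime, every form on $V_\ell(X)$ is an orthogonal sum of forms on the $V_\ell(A_i)$. A lattice \emph{splits along $I$} if it is stable under $\eps_I$. There are no nonzero homomorphisms between different $A_i$. Hence a principal polarization on $J$ is reducible if and only if $\eps_I\in\End(J)$ for some $I$, that is, if and only if all the $T_\ell(J)$ split along the same $I$.

Let $M$ be self-dual in an orthogonal sum of two spaces, and let $P_1,P_2$ be its intersections with the summands. The projections of $M$ are $P_1^\vee$ and $P_2^\vee$. Therefore $M/(P_1\oplus P_2)$ is the graph of an anti-isometry
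\begin{equation}\label{graph}
P_1^\vee/P_1\cong P_2^\vee/P_2,
\end{equation}
and $M$ splits if and only if these quotients vanish.

Write $V_p(X)=V^0\oplus V^1\oplus N(X)$, where $V^0$ and $V^1$ have slopes $0$ and $1$, and the slopes of $N(X)$ lie in $(0,1)$. Every lattice is the direct sum of its intersections with the three summands. For every form, $V^0$ and $V^1$ are isotropic and orthogonal to $N(X)$. Note that $\dim N(A)=2r_A$.

\begin{lemma}\label{extend}
In an isocrystal with a form and with slopes in $(0,1)$, every integral lattice is contained in a self-dual lattice.
\end{lemma}
\begin{proof}
Suppose that $M\subsetneq M^\vee$. The operators $F$ and $V$ commute and are nilpotent on $M^\vee/M$, so there is $x\in M^\vee\setminus M$ with $Fx,Vx\in M$. As $e(x,x)=0$, the lattice $M+Wx$ is integral. Repeat this step.
\end{proof}

\begin{lemma}\label{cyclic}
\begin{enumerate}
\item If $\ell\nmid\Res(h_I,h_{I'})$, then every lattice in $V_\ell(X)$ splits along $I$. If $h_I$ and $h_{I'}$ have no common nonzero root modulo $p$, then every lattice in $V^0\oplus V^1$ splits along $I$.
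\item Suppose that no $A_i$ is real, and that $\ell\neq p$ or $q=p$. For a suitable form, $R_\ell=\ZZ_\ell[\pi,\bar\pi]$ is isomorphic to a self-dual lattice in $V_\ell(X)$. It splits along $I$ only if $\ell\nmid\Res(h_I,h_{I'})$.
\item For every form, $V^0\oplus V^1$ contains a self-dual lattice that splits along $I$ only if $h_I$ and $h_{I'}$ have no common nonzero root modulo $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In both cases $\eps_I$ acts as an element of $\ZZ_\ell[\beta]$.

(2) The self-duality of $R_\ell$ is well known; compare \cite{How95}. As $f_X$ is separable, $V_\ell(X)\cong R_\ell\otimes\QQ$. The ring $R_\ell$ is free with basis $1,\pi$ over $\ZZ_\ell[\beta]\cong\ZZ_\ell[t]/(h_X)$. Let $\phi\colon\ZZ_\ell[\beta]\to\ZZ_\ell$ be the coefficient of $\beta^{\dim X-1}$. The pairing $\phi(xy)$ on $\ZZ_\ell[\beta]$ is perfect, so
\[e(x,y)=\phi\Bigl(\frac{x\bar y-\bar xy}{\pi-\bar\pi}\Bigr)\]
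is a form which is perfect on $R_\ell$. If $R_\ell$ splits along $I$, then $\eps_I\in R_\ell$. Since $\bar\eps_I=\eps_I$, we get $\eps_I\in\ZZ_\ell[\beta]$, and $h_I,h_{I'}$ are coprime modulo $\ell$.

(3) Let $f^0\in\ZZ_p[t]$ be the factor of $f_X$ whose roots are units. It is separable. Crystals of slope $0$ are equivalent to $p$-adic representations of the Galois group of $k$, so lattices in $V^0$ correspond to $t$-stable $\ZZ_p$-lattices in $\QQ_p[t]/(f^0)$. Let $L$ correspond to $\ZZ_p[t]/(f^0)$, and take $L\oplus L^\vee$ with $L^\vee\subset V^1$. If $L$ splits along $I$, then the two corresponding factors of $f^0$ are coprime modulo $p$. It remains to note that $f_A\equiv t^{\dim A}h_A\bmod p$.
\end{proof}

\subsection{From local lattices to principal polarizations}
\begin{prop}\label{global}
Suppose that those $A_i$ which are not real elliptic curves are independent. For each $\ell$ in a finite set $\mathcal S$ of primes, choose any form on $V_\ell(X)$ and any self-dual lattice $M_\ell$. Then there is a principally polarized variety $J$ isogenous to $X$ such that, for $\ell\in\mathcal S$, the lattices $T_\ell(J)$ and $M_\ell$ split along the same sets $I$.
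\end{prop}
\begin{proof}
Fix polarizations $\lambda_i$ of $A_i$, with forms $e_{i,\ell}$. Lemmas~\ref{extend} and~\ref{cyclic}, applied to each factor, give a form and a self-dual lattice $M_\ell$ for each $\ell\notin\mathcal S$; a real curve has a principal polarization anyway. For almost all $\ell$ we take the $e_{i,\ell}$ and $M_\ell=T_\ell(X)$.

Let $A_i$ be non-real, with endomorphism algebra $K_i$. The chosen form on $V_\ell(A_i)$ is $e_{i,\ell}(u_{i,\ell}x,y)$ for some $u_{i,\ell}\in K_i\otimes\QQ_\ell$. It is alternating, so $u_{i,\ell}\in K_i^+\otimes\QQ_\ell$. We obtain an idele $u_i$ of $K_i^+$, with components $1$ at infinity. Let $\chi_i$ be the quadratic idele class character of $K_i/K_i^+$. For $c=(c_\ell)\in\widehat\ZZ^\times$, the projection formula for Hilbert symbols gives
\[\chi_i(c)=\prod_{v\nmid\infty}(c,\beta^2-4q)_v=\prod_\ell(c_\ell,D_{A_i})_\ell.\]
Thus on $\widehat\ZZ^\times$ a nonempty product of the $\chi_i$ is the character of a quadratic field. It is nontrivial, because this field ramifies at some prime. Hence we can choose $c$ with $\chi_i(cu_i)=1$ for all non-real $A_i$. Multiply the chosen form on $V_\ell(X)$ by $c_\ell$ for each $\ell$. The lattices $M_\ell$ stay self-dual.

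By class field theory $cu_i=w_iz_i\bar z_i$, where $w_i\in K_i^+$ and $z_i$ is an idele of $K_i$. The infinite components show that $w_i$ is totally positive.

If $A_i$ is real, then $V_\ell(A_i)$ has dimension $2$, and the chosen forms are $c_\ell u_{i,\ell}e_{i,\ell}$ for a finite idele $u_i$ of $\QQ$. The reduced norm of a quaternion algebra is surjective on finite ideles. So $cu_i=z_i\bar z_i$ for a finite idele $z_i$ of $\End^\circ(A_i)$, and we put $w_i=1$.

Put $z=(z_1,\dots,z_n)$. The lattices $z_\ell M_\ell$ are self-dual for $\prod\lambda_iw_i$, which is a positive rational multiple of a polarization. Almost all of them are equal to $T_\ell(X)$. They define the required $J$, because $z$ commutes with every $\eps_I$.
\end{proof}

\section{Gluing of Dieudonn\'e modules}\label{S3}
In this section $N$ is an isocrystal of dimension $2r>0$ that admits a form and has slopes in $(0,1)$. We assume that the characteristic polynomial of $\pi$ on $N$ is separable, or that $r=1$. These assumptions hold for each nonzero $N(A_i)$. For every lattice $M$, both $M/FM$ and $M/VM$ have length $r$.

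Put $\tau=V^{-1}F=F^2/p$. A lattice $M$ is \emph{special} if $\tau M=M$, that is, $FM=VM$. If $q$ is a square, we put $\gamma=\tau^{a/2}=\pi/\sqrt q$. This operator is a linear isometry for every form.

\subsection{A form of degree $p+1$}
For a self-dual lattice $M$, define the $k$-vector space
\[S(M)=(FM\cap VM)/pM.\]
It is the annihilator of $(FM+VM)/pM$ in $M/pM$; in particular, it is not zero. For $x,y\in S(M)$ put
\[\Phi(x,y)=e(x,V^{-1}y)=p^{-1}e(x,Fy)\bmod p,\qquad Q(x)=\Phi(x,x).\]
The pairing $\Phi$ is linear in $x$ and $\sigma$-linear in $y$.

Let $\Sigma(N)\subset k$ be the set of all values $Q(x)$ with $0\neq x\in S(M)$, where $M$ is any self-dual lattice for any form on $N$. This set is nonempty by Lemma~\ref{extend}. Rescaling $x$ and $e$ shows that it is stable under multiplication by $(k^\times)^{p+1}$ and by $\FF_p^\times$.

\begin{prop}\label{glue}
Let $N_1,\dots,N_d$ be isocrystals as above.
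\begin{enumerate}
\item Suppose that $c_1+\dots+c_d=0$ with $c_i\in\Sigma(N_i)$. Then for suitable forms the orthogonal sum of the $N_i$ contains a self-dual lattice that does not split along any nonempty proper subset of $\{1,\dots,d\}$.
\item For $d=2$, such a lattice exists if and only if $\Sigma(N_1)\cap\Sigma(N_2)\neq\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose self-dual $M_i$ and $x_i\in M_i$ representing nonzero elements of $S(M_i)$ with $Q(x_i)=c_i$. Put $M=\bigoplus M_i$, $x=\sum x_i$, and
\[M_x=\{z\in M: e(x,z)\in pW\},\qquad M'=M_x+Wp^{-1}x.\]
The module $M'$ is integral, and both $M/M_x$ and $M'/M_x$ have length $1$. So $M'$ is self-dual. We have $FM+VM\subset M_x$. The vectors $p^{-1}Fx$ and $p^{-1}Vx$ lie in $M$, and in fact in $M_x$, because
\[e(x,p^{-1}Vx)^\sigma=-e(x,p^{-1}Fx)\equiv-Q(x)=0\bmod p.\]
Therefore $M'$ is a lattice. Since $x_i\notin pM_i$ for $i\in I'$, the projection of $M'$ to $\bigoplus_{i\in I}N_i$ contains $\bigoplus_{i\in I}M_i$. It also contains $p^{-1}\sum_{i\in I}x_i$. Hence this projection is not integral, and $M'$ does not split along $I$.

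(2) One implication follows from (1), as $\Sigma(N_2)=-\Sigma(N_2)$. Conversely, let $M$ be self-dual and non-split, and consider \eqref{graph}. Choose a self-dual lattice $M_1\supset P_1$. The anti-isometry takes it to a self-dual lattice $M_2\supset P_2$. Since $M_1\neq P_1^\vee$, there is $z_1\in P_1^\vee\setminus M_1$ with $Fz_1,Vz_1\in M_1$. Choose $z_2\in N_2$ with $z=z_1+z_2\in M$. Then $z_2\notin M_2$ and $Fz_2,Vz_2\in M_2$. So each $pz_i$ is a nonzero element of $S(M_i)$, and
\[Q(pz_1)+Q(pz_2)=p\,e(z,Fz)\bmod p=0.\qedhere\]
\end{proof}

To compute $\Sigma(N)$, we begin with some linear algebra.

\begin{lemma}\label{quad}
Let $\Phi$ be a pairing on a finite-dimensional $k$-space $S$, linear in the first variable and $\sigma$-linear in the second, and let $Q(x)=\Phi(x,x)$.
\begin{enumerate}
\item If $\dim S\geq3$, then $Q$ has a nontrivial zero.
\item If $\dim S\geq2$ and $Q$ has no nontrivial zero, then $Q(S)=k$.
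\item If $\Phi\neq0$ and $q\neq p$, then $Q\neq0$.
\item If $\dim S\geq2$, $\Phi$ is nondegenerate, and $a\geq4$, then $Q(S)=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $\FF_p$, the equation $Q=0$ is a system of $a$ homogeneous quadratic equations in $a\dim S$ variables. So (1) follows from the Chevalley--Warning theorem. Applying (1) to $Q(x)-cz^{p+1}$ on $S\oplus k$ gives (2). Next,
\[Q(y+\mu x)=Q(y)+\mu\Phi(x,y)+\mu^p\Phi(y,x)+\mu^{p+1}Q(x).\]
If $Q=0$, then $\mu\Phi(x,y)+\mu^p\Phi(y,x)$ vanishes for all $\mu\in k$. For $q>p$ this forces $\Phi=0$, which proves (3).

In (4) we may assume, by (2), that $Q(x)=0$ for some $x\neq0$. Choose $y$ with $\Phi(x,y)\neq0$. The additive map $\mu\mapsto\mu\Phi(x,y)+\mu^p\Phi(y,x)$ has at most $p$ zeros. Hence $Q(S)$ contains an affine hyperplane $\{w:\Tr(\theta w)=\delta\}$, where $\Tr=\Tr_{k/\FF_p}$, $\theta\in k^\times$ and $\delta\in\FF_p$. Given $c\in k^\times$, consider the quadratic form $z\mapsto\Tr(\theta cz^{p+1})$ over $\FF_p$. The radical of its polar form is given by $(\theta c)^pz^{p^2}+\theta cz=0$, so the polar form has rank at least $a-2\geq2$. Thus the quadratic form represents every nonzero element of $\FF_p$. It also has a nontrivial zero, as $a\geq3$. So $cz^{p+1}\in Q(S)$ for some $z\neq0$, and $c\in Q(S)$.
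\end{proof}

\begin{lemma}\label{line}
Let $\tau$ be a $\sigma^2$-linear bijection of a finite-dimensional $k$-space. Let $k_0\subset k$ be the fixed field of $\sigma^2$, and let $d=[k:k_0]$. If $\tau^d$ has an eigenvalue in $k_0$, then $\tau$ has a stable line.
\end{lemma}
\begin{proof}
Write the eigenvalue as $N_{k/k_0}(\mu)$. The eigenspace is $\tau$-stable, and $(\mu^{-1}\tau)^d=1$ on it. By Hilbert's Theorem 90, $\mu^{-1}\tau$ has a nonzero fixed vector.
\end{proof}

When $q$ is a square, we put
\[\zeta(c)=(-1)^{a/2}c^{(q-1)/(p+1)}\quad\text{for }c\in k^\times.\]
The fibers of $\zeta$ are the cosets of $(k^\times)^{p+1}$, and this subgroup contains $\FF_p^\times$. The image of $\zeta$ is the group of $(p+1)$-th roots of unity. For $y\in\FF_p$, let
\[\Sigma_y=\{c\in k^\times:\zeta(c)+\zeta(c)^{-1}=y\}.\]

\begin{lemma}\label{special}
Let $M$ be a self-dual lattice. Then $\Phi$ is nondegenerate if and only if $M$ is special. In particular, $Q$ has a nontrivial zero if $M$ is not special. If $M$ is special and $q$ is a square, then
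\begin{enumerate}
\item $\Phi(\tau y,x)=-\Phi(x,y)^p$;
\item if $x\in S(M)$ spans a $\tau$-stable line and $Q(x)\neq0$, then $\gamma x=\zeta(Q(x))x$;
\item if $r=2$, then the eigenvalues of $\gamma$ on $M/pM$ lie in $\FF_{p^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairing $\Phi$ is nondegenerate exactly when $V^{-1}$ maps $S(M)$ onto its dual space $M/(FM+VM)$. This holds if $M$ is special. Conversely, if it holds, then $VM\subset FM+V^2M$. As $V$ is nilpotent on $M/FM$, we get $VM\subset FM$, and the lengths give equality.

Part (1) follows from $e(x,Fy)^\sigma=p^{-1}e(Fx,F^2y)=-e(\tau y,Fx)$. In (2), write $\tau x=\mu x$. Then $\mu=-Q(x)^{p-1}$ by (1), and $\gamma$ multiplies $x$ by $\mu^{(q-1)/(p^2-1)}=\zeta(Q(x))$.

Finally, $\gamma$ preserves $\Phi$, so $\xi\mapsto\xi^{-p}$ permutes its eigenvalues on $S(M)$. If $r=2$, there are at most two of them, so they satisfy $\xi^{p^2}=\xi$. The eigenvalues on the dual space $M/FM$ are their inverses. This proves (3).
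\end{proof}

\subsection{Maximal special lattices}
Suppose that $N$ has only the slope $\frac12$, and fix a form. Then $\tau$ has slope $0$, so special lattices exist. The dual of a special lattice is special. Let $\Lambda$ be maximal among integral special lattices, and put $U=\Lambda^\vee/\Lambda$.

\begin{lemma}\label{vertex}
\begin{enumerate}
\item We have $F\Lambda^\vee\subset\Lambda$. The pairing $\langle x,y\rangle=p\,e(x,y)\bmod p$ makes $U$ a symplectic $k$-space, and $\tau$ has no stable line in $U$.
\item On the space $Y=F\Lambda/p\Lambda^\vee$, of dimension $r-\dim U$, the formula for $\Phi$ defines a nondegenerate pairing. The nonzero values of $Q$ on $Y$ belong to $\Sigma(N)$.
\item If $\dim U\geq4$, then $\Sigma(N)=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $j\geq 0$ be minimal with $F^j\Lambda^\vee\subset\Lambda$. If $j\geq2$, then $F^{2j-2}\Lambda^\vee\subset\Lambda$, and $\Lambda+F^{j-1}\Lambda^\vee$ is a larger integral special lattice. So $j\leq1$, and $U$ is killed by $F$, $V$ and $p$. The preimage of a $\tau$-stable line would also be a larger integral special lattice.

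(2) For $x,y\in\Lambda$ we have $\Phi(Fx,Fy)=e(x,Fy)^\sigma\bmod p$. As a pairing in $x$ and $y$, this has left and right kernels equal to $F\Lambda^\vee$. If $M\supset\Lambda$ is self-dual, then $F\Lambda\subset FM\cap VM$, which gives the last assertion.

(3) By Lemma~\ref{quad}(1), or rather by its proof applied to $x\mapsto\langle x,\tau x\rangle$, there is $x\in\Lambda^\vee\setminus\Lambda$ with $\langle x,\tau x\rangle=0$. The lattice $\Lambda+Wx+W\tau x$ is integral; choose a self-dual lattice $M$ containing it. For $z\in\Lambda^\vee$ put $y=x+Fz$. Then $y,\tau y\in M$, so $Fy=V\tau y$ defines an element of $S(M)$. It is nonzero, since $VM\subset\Lambda$ and $y\notin\Lambda$. We have $Q(Fy)=e(y,Fy)^\sigma\bmod p$, and
\[e(y,Fy)\equiv e(x,Fx)+\langle\tau^{-1}x,z\rangle^{p^2}+\langle z,x\rangle^p\bmod p.\]
By (1), the vectors $x$ and $\tau^{-1}x$ are linearly independent in $U$. So the right-hand side takes every value in $k$ as $z$ varies.
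\end{proof}

\subsection{The set of values}
If $q$ is a square and $N$ has only the slope $\frac12$, then the characteristic polynomial of $\gamma$ has the form $t^rH(t+1/t)$ with $H\in\ZZ_p[t]$. Let $\rho=H\bmod p$. For $N=N(A)$ this is the polynomial $\rho_A$.

\begin{thm}\label{values}
\begin{enumerate}
\item If $N$ has a slope different from $\frac12$, then $\Sigma(N)=k$.
\item If $q$ is not a square and $q\neq p$, then $\Sigma(N)\supset k^\times$.
\item Let $q$ be a square, and let $N$ have only the slope $\frac12$.
\begin{enumerate}
\item If $\rho=t-y$, then $\Sigma(N)=\Sigma_y\neq\emptyset$.
\item If $\rho$ is inert, then $\Sigma(N)=\{0\}$. If $\rho=(t-y)P$ with $P$ inert, then $\Sigma(N)=\{0\}\cup\Sigma_y$ and $\Sigma_y\neq\emptyset$.
\item If $\rho=(t-y)(t-y')$ with distinct $y,y'\in\FF_p$, then $\Sigma(N)=k^\times$.
\item In all other cases $\Sigma(N)$ contains $0$ and a nonzero element. Moreover, $\Sigma(N)=k$ if $q\neq p^2$.
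\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
(1) Fix a form. The parts $N_<$ and $N_>$ of slopes less than and greater than $\frac12$ are nonzero, isotropic, and dual to each other. On $N_<$ the operator $\tau^{-1}$ is topologically nilpotent. So there is a lattice $L\subset N_<$ with $\tau^{-1}L\subset L$, that is, $VL\subset FL$, and there is $z\in L\setminus FL$ with $\tau^{-1}z\in FL$. Let $M$ be the sum of $L$, its dual $L^\vee\subset N_>$, and a self-dual lattice in the part of slope $\frac12$.

The vector $x=Vz$ defines a nonzero element of $S(M)$. Every $y\in L^\vee$ with $e(y,FL)\subset pW$ also defines an element of $S(M)$, and
\[Q(x+y)=e(\tau^{-1}z,y)^\sigma+e(y,z)=e(y,z)\bmod p.\]
Since $z\notin FL$, this takes every value in $k$.

(2) By (1) we may assume that $N$ has only the slope $\frac12$. As $a$ is odd, $(k^\times)^{p+1}$ is the subgroup of squares, and $\FF_p^\times(k^\times)^{p+1}=k^\times$. So it suffices to find one nonzero element of $\Sigma(N)$. Take $\Lambda$ as in Lemma~\ref{vertex}. If $Y\neq0$, we apply Lemma~\ref{quad}(3).

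If $Y=0$, then $\Lambda=F\Lambda^\vee$. By Lemmas~\ref{line} and~\ref{vertex}(1), the operator $\tau^a+1$ is invertible on $U=\Lambda^\vee/F\Lambda^\vee$, and hence on $\Lambda^\vee$. Since $\beta=V^a(\tau^a+1)$, we obtain $\beta\Lambda^\vee=p^{(a-1)/2}\Lambda$. Therefore the special lattice $\Lambda$ is self-dual for the form $p^{(a-1)/2}e(\beta^{-1}x,y)$. We conclude by Lemmas~\ref{special} and~\ref{quad}(3).

(3a) Here $r=1$, and every self-dual lattice $M$ is special, because $S(M)\neq0$. By Lemma~\ref{special}, the nonzero vectors of the line $S(M)=FM/pM$ give one whole fiber of $\zeta$ as values of $Q$. It is the fiber over the eigenvalue $\xi$ of $\gamma$ on this line, and $\xi+\xi^{-1}=y$. The lattice $FM$ is self-dual for $p^{-1}e$. On $S(FM)\cong M/FM$ the eigenvalue is $\xi^{-1}$. Thus $\Sigma(N)=\Sigma_y$.

(3b), (3c) If $\rho$ is inert, then by Lemma~\ref{special}(3) no self-dual lattice $M$ is special. So $S(M)$ is a line on which $\Phi$ is degenerate, and $Q=0$.

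In the other two cases $\rho$ is a product of two coprime factors. Hensel's lemma gives a decomposition $N=N'\oplus N''$, which is orthogonal for every form. By the cases already treated, $\Sigma(N')\cap\Sigma(N'')=\emptyset$. By Proposition~\ref{glue}(2) every self-dual lattice splits, so $Q$ is the sum of the forms of the two summands. This proves (3b). In (3c) it shows that $Q$ has no nontrivial zero, and Lemma~\ref{quad}(2) applies.

(3d) Fix a form, and take $\Lambda$ as in Lemma~\ref{vertex}. Suppose that $\dim U=2$. The characteristic polynomial of $\gamma$ on $U$ is $t^2-yt+1$, and $y\in\FF_{p^2}$ because $\gamma$ commutes with $\tau$. By Lemma~\ref{line} it has no root in $\FF_{p^2}$. So $y\notin\FF_p$, and $\rho$ has an inert factor. Since we are not in case (a) or (b), it follows that $\dim U\geq4$ or $\dim Y\geq2$. By Lemmas~\ref{vertex} and~\ref{quad}, the set $\Sigma(N)$ contains a nonzero element, and it contains $k^\times$ if $a\geq4$.

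It remains to show that $0\in\Sigma(N)$. Suppose not. By Lemmas~\ref{special} and~\ref{quad}(1), we have $r=2$, and every self-dual lattice $M$, for every form, is special. Lemmas~\ref{special}(3) and~\ref{line} give a $\tau$-stable line $kx_1\subset S(M)$. Let $x_2\neq0$ satisfy $\Phi(x_1,x_2)=0$. By Lemma~\ref{special}(1), we have $\Phi(x_2,x_1)=\Phi(\tau x_2,x_1)=0$. So $x_1,x_2$ is an orthogonal basis, and $kx_2$ is $\tau$-stable. As $Q$ has no nontrivial zero, the elements $\xi_i=\zeta(Q(x_i))$ are distinct. By Lemma~\ref{special}(2) we have proved:
\begin{equation}\label{distinct}
\text{$\gamma$ has two distinct eigenvalues on $S(M)$, for every form and every $M$.}
\end{equation}
The roots of $\rho$ are $\xi_i+\xi_i^{-1}\in\FF_p$. Since we are not in case (c), $\xi_2=\xi_1^{-1}=\xi_1^p$.

Consider the quadratic \'etale algebra $E=\QQ_p[\beta]\subset\End(N)$. Suppose that it is an unramified field. Then $t^2-(\beta/\sqrt q)t+1$ splits over $E$. So $\QQ_p[\pi]\cong E\times E$, with the factors exchanged by conjugation, and $N$ is the sum of two isotropic subisocrystals. Let $L$ be a lattice in one of them. For $M=L\oplus L^\vee$, the form $Q$ vanishes on $(FL\cap VL)/pL\neq0$. This is a contradiction.

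Hence there is $u\in E^\times$ whose norm has odd valuation. Decompose the vector space $N$ as $N^{(1)}\oplus N^{(2)}$, where the eigenvalues of $\gamma$ on $N^{(i)}$ reduce to $\xi_i$. The summands have dimension $2$, are isotropic, and are exchanged by $F$. A special self-dual lattice decomposes accordingly as $M^{(1)}\oplus M^{(2)}$, and $M^{(2)}$ is dual to $M^{(1)}$. By \eqref{distinct}, the module $M^{(2)}/FM^{(1)}$ has length $1$. Therefore, for every form $e$, the Gram determinant of $e(x,Fy)$ on $N^{(1)}$ has odd valuation; its parity does not depend on the basis. But replacing $e(x,y)$ by $e(ux,y)$ changes this parity. This contradiction completes the proof.
\end{proof}

\section{Polarizations on products of abelian varieties}\label{S4}
\begin{proof}[Proof of Theorem~\ref{many}]
The condition is necessary by Lemma~\ref{cyclic}(1); this is Serre's criterion. For the converse, we use Proposition~\ref{global}, with $\mathcal S$ the set of primes dividing some $\Res(h_i,h_j)$, $i\neq j$. It suffices to find, for each $\ell\in\mathcal S$, a form and a self-dual lattice that splits along $I$ only if $\ell\nmid\Res(h_I,h_{I'})$. If $\ell\neq p$ or $q=p$, this is Lemma~\ref{cyclic}(2).

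Let $\ell=p$ and $q\neq p$. In $V^0\oplus V^1$ we take the lattice of Lemma~\ref{cyclic}(3). The polynomials $h_I$ and $h_{I'}$ have the common root $0$ modulo $p$ only when both $I$ and $I'$ contain the index of a non-ordinary factor. So we need a self-dual lattice in $N(X)$ that does not split along any such $I$. If at most one factor is non-ordinary, then any self-dual lattice will do.

Otherwise, by Proposition~\ref{glue}(1), it suffices to choose $c_i\in\Sigma(N(A_i))$ with zero sum, where $A_i$ runs over the non-ordinary factors. If $q$ is not a square, Theorem~\ref{values}(2) allows any $c_i\in k^\times$, and such a choice exists because $q>2$. If $q$ is a square, then $r_i\geq3$ for these factors, and Theorem~\ref{values} allows $c_i=0$.
\end{proof}

For two factors the local results can be summarized as follows. We say that $A_1$ and $A_2$ \emph{glue at $\ell$} if $V_\ell(A_1\times A_2)$ contains a non-split self-dual lattice for some form.

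\begin{prop}\label{local}
Let $A_1,A_2$ be independent, or let $A_1$ have an irreducible Weil polynomial with non-square $D_{A_1}$ and $A_2$ be a real elliptic curve. Then $A_1\times A_2$ is isogenous to a variety with an irreducible principal polarization if and only if $A_1$ and $A_2$ glue at some prime. Moreover:
\begin{enumerate}
\item if $A_2$ is not real, they glue at $\ell\neq p$ if and only if $\ell\mid\Res(h_1,h_2)$;
\item if $f_{A_2}=(t-s)^2$, they glue at $\ell\neq p$ if and only if $\ell^2\mid h_1(2s)$;
\item they glue at $p$ if and only if $h_1$ and $h_2$ have a common nonzero root modulo $p$, or both varieties are non-ordinary and $\Sigma(N(A_1))\cap\Sigma(N(A_2))\neq\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion follows from Proposition~\ref{global}. Parts (1) and (3) follow from Lemma~\ref{cyclic} and Proposition~\ref{glue}(2).

We prove (2). Write $f=f_{A_1}$, so that $f(s)=s^{\dim A_1}h_1(2s)$. If a self-dual lattice does not split, then the group \eqref{graph} is nonzero and symplectic, so its order is divisible by $\ell^2$. It is killed by $\pi-s$, since this is true on the side of $A_2$. Therefore $\ell^2$ divides the determinant of $\pi-s$ on $P_1^\vee$, which is $f(s)$.

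Conversely, let $\ell^2\mid f(s)$. Take the self-dual lattice $M=R_\ell\oplus T_\ell(A_2)$, where $R_\ell=\ZZ_\ell[t]/(f)$ is given by Lemma~\ref{cyclic}(2) for $A_1$. Let $x_1\in R_\ell$ be the class of $(f(t)-f(s))/(t-s)$, and let $x_2\in T_\ell(A_2)$ be primitive. Then $x_1$ is primitive, and $x=x_1+x_2$ satisfies $(\pi-s)x\in\ell^2M$. Hence also $(\bar\pi-s)x\in\ell^2M$. It follows that
\[\{z\in M:e(x,z)\in\ell\ZZ_\ell\}+\ZZ_\ell\,\ell^{-1}x\]
is stable under $\pi$. As in the proof of Proposition~\ref{glue}(1), it is self-dual and does not split.
\end{proof}

In particular, the obstruction of \cite[Theorem 3.1]{HL} is sharp for a single real curve and a non-square discriminant. For an elliptic curve $A$, compare \cite[Theorem 1.2]{HNR}.

\begin{cor}
Let $A$ be a simple ordinary abelian variety with non-square $D_A$, and let $B$ be an elliptic curve with $f_B=(t-s)^2$. Then $A\times B$ is isogenous to a variety with an irreducible principal polarization if and only if $h_A(2s)$ is not squarefree.
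\end{cor}
\begin{proof}
The polynomial $f_A$ is irreducible, and $p\nmid h_A(2s)$. Apply Proposition~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
If one of the varieties is ordinary, we apply Theorem~\ref{many}. Suppose that neither is ordinary; then $p\mid\Res(h_1,h_2)$. Write $\Sigma_i'=\Sigma(N(A_i))$. By Proposition~\ref{local}, there is no irreducible principal polarization exactly when the following three conditions hold:
\begin{itemize}
\item $\pm\Res(h_1,h_2)$ is a power of $p$;
\item $h_1$ and $h_2$ have no common nonzero root modulo $p$;
\item $\Sigma_1'\cap\Sigma_2'=\emptyset$.
\end{itemize}
By Theorem~\ref{values}(1), the last condition forces both varieties to have half-integral slopes. Now we use Theorem~\ref{values}(3). A set of type (d) meets every set of type (b), (c) or (d). If $q\neq p^2$, it also meets the sets of type (a), and for $q=p^2$ this combination has been excluded. Among the types (a), (b) and (c), the sets are disjoint exactly when $\{\rho_{A_1},\rho_{A_2}\}$ is one of
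\[\{L,L'\},\qquad\{L,P\},\qquad\{L,L'P\},\qquad\{LL',P\},\]
with $L\neq L'$ linear and $P$ inert. These are all the factorizations of $LL'$, $LP$ and $LL'P$ into two non-constant monic factors.

In these cases $\rho_{A_1}$ and $\rho_{A_2}$ are coprime. Hence the pairs of non-unit roots contribute exactly $q^{r_1r_2/2}$ to the resultant, up to a $p$-adic unit. So the first two conditions together mean that $|\Res(h_1,h_2)|=q^{r_1r_2/2}$.
\end{proof}

\section{Principal polarizations on abelian threefolds}\label{S5}
A supersingular surface is not geometrically simple. So a geometrically simple surface is ordinary or \emph{mixed}, that is, of $p$-rank $1$. Over every finite extension of $k$ its Weil polynomial is irreducible \cite{Ta}.

\begin{lemma}\label{disc}
If $A$ is a geometrically simple abelian surface, then $D_A$ is positive and is not a square.
\end{lemma}
\begin{proof}
The number $D_A$ is the norm of a totally negative element of a real quadratic field, so it is positive. Let $\pi,\bar\pi,\pi',\bar\pi'$ be the roots of $f_A$, and put $\delta=\pi-\bar\pi$, $\delta'=\pi'-\bar\pi'$. Then $D_A=(\delta\delta')^2$. Suppose that $\delta\delta'\in\QQ$. Then $K=\QQ(\pi)$ contains $\delta'$ and $\pi'+\bar\pi'$, so it is Galois over $\QQ$. An automorphism of order $4$ would send $(\delta,\delta')$ to $\pm(\delta',-\delta)$ and change the sign of $\delta\delta'$. Hence the Galois group is $(\ZZ/2\ZZ)^2$. Fix a place $v$ of $K$ over $p$.

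If $A$ is mixed, exactly one root is a unit at $v$, so the decomposition group is trivial. Then $K\otimes\QQ_p\cong\QQ_p^4$ decomposes the isocrystal $N(A)$. This is impossible, because $N(A)$ has dimension $2$ and slope $\frac12$.

If $A$ is ordinary, we may label the roots so that $\pi$ and $\pi'$ are units at $v$. An involution of $K$ exchanges them. The conjugates of $\pi/\pi'$ are $(\pi/\pi')^{\pm1}$, so this number is a unit at all places over $p$. It is also a unit at the other finite places, and has absolute value $1$ at infinity. So it is a root of unity. Then some power of $\pi$ has degree less than $4$, and $A$ is not geometrically simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $B$ is not real, then $D_B=b^2-4q<0$, and $A,B$ are independent by Lemma~\ref{disc}. So Proposition~\ref{local} applies for every $B$. The varieties glue at $\ell\neq p$ if and only if $\ell\mid m$ when $b^2\neq4q$, and if and only if $\ell^2\mid m$ when $b^2=4q$. It remains to prove that $m$ is an integer and that they glue at $p$ if and only if $p\mid m$.

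If $A$ or $B$ is ordinary, then $0$ is not a common root of $h$ and $t-b$ modulo $p$, and the claim is Proposition~\ref{local}(3). Let $A$ be mixed and $B$ supersingular. Then $p\mid b$, and $h=(t-\beta_1)(t-\beta_2)$ with $\beta_1\in\ZZ_p^\times$ and $\beta_2\in p\ZZ_p$.

If $q$ is not a square, then $p$ divides $m=|h(b)|$. The varieties glue at $p$ by Lemma~\ref{cyclic}(2) for $q=p$, and by Theorem~\ref{values}(2) for $q\neq p$.

If $q$ is a square, then both $b$ and $\beta_2$ are divisible by $\sqrt q$. So $m$ is an integer, equal to $(b-\beta_2)/\sqrt q$ up to a $p$-adic unit. Let $y$ and $y'$ be the reductions of $\beta_2/\sqrt q$ and $b/\sqrt q$. By Theorem~\ref{values}(3a),
\[\Sigma(N(A))=\Sigma_y,\qquad\Sigma(N(B))=\Sigma_{y'}.\]
These nonempty sets meet if and only if $y=y'$, that is, if and only if $p\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jac}]
Let $J$ be isogenous to $A\times B$. Over $\kk$, its only nonzero proper abelian subvarieties are the images of $A$ and $B$, and they are defined over $k$. So an irreducible principal polarization on $J$ is geometrically irreducible, and the result of Oort--Ueno and Serre applies. Conversely, the canonical polarization of a Jacobian is geometrically irreducible, and so is its quadratic twist.
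\end{proof}

\begin{ex}\label{ex1}
Let $q=4$ and $h=t^2+3t-2$, so that
\[f=t^4+3t^3+6t^2+12t+16.\]
The polynomial $h$ is irreducible and has both roots in $(-4,4)$, so $f$ is irreducible. The non-unit $2$-adic root of $h$ is $2u$ with $u\in\ZZ_2^\times$, and $t^2-2ut+4$ is irreducible over $\QQ_2$. By Honda--Tate theory, $f$ is the Weil polynomial of a simple mixed surface $A$. It is geometrically simple, since otherwise its unique ordinary elliptic subvariety over $\kk$ would be defined over $k$.

Let $B$ be the curve $y^2+y=x^3+x$, for which $f_B=t^2+4$. Then $h(b)=-2$ and $m=1$. So no variety isogenous to $A\times B$ has an irreducible principal polarization. However, $\ell=2$ satisfies the three conditions of \cite[Theorem 1.1]{Ry}. Indeed, the discriminant of $\End^\circ(B)$ is $-4$, and $4\mid f_B(0)$. An exceptional prime is by definition inert in $K^+$, whereas $2$ splits in $K^+=\QQ(\sqrt{17})$. The step of \cite{Ry} that fails is the claim that $B[p]$ embeds in $A$.
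\end{ex}

\begin{ex}\label{ex2}
Let $q=2$, and let $A$ be the Weil restriction of an elliptic curve over $\FF_4$ with trace $3$. It has a principal polarization $\lambda$. Its Weil polynomial $t^4-3t^2+4$ is irreducible, $h_A=t^2-7$, and $D_A=1$. Let $f_B=t^2-2t+2$. The resultant is $h_A(2)=-3$, but we claim that no variety $J$ isogenous to $A\times B$ has an irreducible principal polarization.

Otherwise, let $A',B'\subset J$ be the images of $A$ and $B$. The induced polarization of $A'$ has kernel $A'\cap B'\neq0$. This kernel has square order, and it is killed by $\beta-2$, which has degree $9$ on $A'$. So the polarization has degree $9$. Write it as $\psi^*(\lambda u)$, where $\psi\colon A'\to A$ is an isogeny and $u\in\QQ(\sqrt7)$ is totally positive. Then
\[3=\deg\psi\cdot N_{\QQ(\sqrt7)/\QQ}(u).\]
Since $(\pi-\bar\pi)^2=-1$, the odd part of $\ker\psi$ is a $\ZZ[\sqrt{-1}]$-module, and its order is $1$ modulo $4$. The norm of $u$ is a norm from $\QQ_2(\sqrt7)=\QQ_2(\sqrt{-1})$, so its odd part is also $1$ modulo $4$. This is a contradiction.
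\end{ex}

\end{document}
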